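\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath}

\newcommand{\re}{{\mathbb R}}
\newcommand{\co}{{\mathbb C}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\fQ}{{\mathbf Q}}
\newcommand{\fP}{{\mathbf P}}
\newcommand{\fG}{{\mathbf G}}
\newcommand{\fF}{{\mathbf F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\newcommand{\sect}[1]{\bigskip\begin{center}\textbf{#1}\end{center}\nopagebreak}
\newcommand{\subsect}[1]{\smallskip\begin{center}{\tt #1}\end{center}\nopagebreak}
\newcommand{\eop}{{\hfill $\Box$}\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{defi}{Definition}

\title{Semigroups with constant spectral radius:\\ the Frobenius sphere and the maximal semigroups}
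\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An irreducible semigroup of real $d\times d$ matrices is shown to have constant spectral radius (c.s.r.) if and only if, in a suitable basis, $\tr A^TA=d$ for all its elements, singular or not. This strengthens two theorems of Protasov and Voynov and gives the sharp bound $\|A\|\le\sqrt{k+1}$, where $d-k$ is the smallest rank in the semigroup. The classification for a given $k$ is reduced to dimensions at most $2k$, and this bound is attained. All maximal irreducible c.s.r. semigroups are listed for $k\le 2$ and for $d\le 4$. In general they are as varied as compact real algebraic monoids: for every such monoid $\cT$, there is a maximal semigroup whose matrices of non-minimal rank form a copy of $\cT\times\{\pm1\}$.

\begin{flushright}
\textbf{AMS 2020} {\em subject classification:} 47D03, 15A30, 15A60, 20M32
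\end{flushright}
\end{abstract}

\sect{1. Introduction}

Let $\cS$ be a closed multiplicative semigroup of real $d\times d$ matrices. It is {\em irreducible} if $\{0\}$ and $\re^d$ are its only invariant subspaces.

\begin{defi}
The semigroup $\cS$ has constant spectral radius (is c.s.r.) if $\rho(A)=1$ for all $A\in\cS$. Its rank $r$ is the smallest rank of its elements, and its corank is $k=d-r$. A maximal semigroup is an irreducible c.s.r. semigroup that lies in no larger c.s.r. semigroup.
\end{defi}

Protasov and Voynov~\cite[Theorem 1]{PV} reduced the study of c.s.r. semigroups to the irreducible case. For an irreducible c.s.r. semigroup $\cS$ the following is known.
\medskip

\noindent\textbf{1.} It is bounded (Omladi\v c and Radjavi~\cite{OR}). It need not be similar to a semigroup of partial isometries. Over $\co$, Popov~\cite{Po} showed that this happens exactly when the idempotents commute.
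\medskip

\noindent\textbf{2.} In some basis, the {\em nonsingular} elements of $\cS$ are orthogonal~\cite[Theorem~2]{PV}. Also, in some basis, the orbit of {\em one point} $x$ stays on the unit sphere~\cite[Theorem~3]{PV}. The point $x$ is obtained by compactness, and how to find it is left open~\cite[Remark~3]{PV}.
\medskip

\noindent\textbf{3.} Such semigroups are classified for $d\le3$ and for $k\le1$~\cite[Section~8]{PV}. The remaining cases, starting with $d=4$, are posed there as a problem.
\medskip

Our main result, Theorem~\ref{t1}, replaces the two statements of item~2 by an identity for the whole semigroup: in a suitable basis, {\em every} $A\in\cS$ satisfies $\tr A^TA=d$. In the same basis the nonsingular elements are orthogonal, and $x$ can be any normalized nonzero column of any matrix of minimal rank. Item~1 takes the optimal form $\|A\|\le\sqrt{k+1}$.

We then turn to the classification. Every irreducible c.s.r. semigroup lies in a maximal one of the same rank (Proposition~\ref{p1}), so we describe the maximal ones. Theorem~\ref{t2} shows that those of corank $k$ come from dimensions $d\le2k$ by adding a trivial summand. Theorem~\ref{t3} lists them for $k\le2$ in all dimensions, and for $d=4$ in all ranks. We do not give lists in the other cases, and Theorem~\ref{t4} shows what a general list would have to contain: after the matrices of minimal rank are removed from a maximal semigroup, the remainder can be $\cT\times\{\pm1\}$ for an arbitrary compact real algebraic monoid~$\cT$. In particular, $\cT$ can be any finite monoid or any compact Lie group.

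Several of the tools are borrowed. The pairs of Section~2 are a matrix form of the Rees--Suschkewitsch description of the minimal ideal of a compact semigroup, and we obtain them from~\cite[Lemma~1]{PV}. An invariant affine plane of quadratic forms appears in~\cite[Section~7.2]{PV}. Maximizing the determinant on it is the idea of the John ellipsoid. Expressions $\tr(A^THAM)$ with two independent weights occur in Kusuoka measures, which Morris~\cite{M} related to matrix equilibrium states; the point of Theorem~\ref{t1} is that one can take $M=H^{-1}$. Pairs of rank one are a $\pm1$ version of families with binary scalar products~\cite{KW}, and those in our list correspond to well-known $2$-level polytopes~\cite{B}. Theorem~\ref{t4} is similar in spirit to Perepechko's realization of algebraic monoids by endomorphisms of algebras~\cite{Pe}. Its proof uses Schm\"udgen's theorem~\cite{S} and the classical encoding of linear maps by axes, diagonals and graphs.
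\smallskip

We write $(\cdot,\cdot)$ and $|\cdot|$ for the Euclidean inner product and norm, $\|A\|$ for the induced operator norm, $e_i$ for the basis vectors, and $\langle\,\cdot\,\rangle$ for the linear span.

\sect{2. Maximal semigroups and orthogonal pairs}

\begin{defi}
A set $\cX$ of $d\times r$ matrices and a set $\cY$ of $r\times d$ matrices form an orthogonal pair of rank $r$ if $YX\in O(r)$ for all $X\in\cX$, $Y\in\cY$, the ranges of the matrices $X$ span $\re^d$, and the kernels of the matrices $Y$ have zero intersection.
\end{defi}

We call these subspaces the {\em ranges} and the {\em kernels} of the pair. Two pairs are {\em equivalent} if they differ by a change of basis in $\re^d$. Put
$$
\cY^\circ=\{X \mid YX\in O(r)\ \mbox{ for all } Y\in\cY\},
$$
and define $\cX^\circ$ in the same way. The pair is {\em saturated} if $\cX=\cY^\circ$ and $\cY=\cX^\circ$. Every orthogonal pair lies in the saturated pair $(\cY^\circ,\cY^{\circ\circ})$. In a saturated pair, the elements of $\cX$ with a given range form one class $XO(r)$, and the elements of $\cY$ with a given kernel form one class $O(r)Y$. To such a pair we attach the semigroup
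$$
\cM=\cM(\cX,\cY)=\{A \mid YAX\in O(r)\ \mbox{ for all } X\in\cX,\ Y\in\cY\}.
$$
Each of the conditions $A\cX\subset\cX$ and $\cY A\subset\cY$ is equivalent to $A\in\cM$. The transposed pair $(\cY^T,\cX^T)$ gives the transposed semigroup.

\begin{prop}\label{p1}
{\rm (a)} Every irreducible c.s.r. semigroup of rank $r$ lies in $\cM(\cX,\cY)$ for some saturated pair of rank $r$.

{\rm (b)} For every saturated pair, $\cM(\cX,\cY)$ is a maximal semigroup and a compact real algebraic set. Its matrices of minimal rank are the products $XY$.

{\rm (c)} Two saturated pairs give similar semigroups if and only if they are equivalent.
\end{prop}

The proof is deferred to the Appendix. For an orthogonal pair, let $V$ be the affine hull of the matrices $Y^TY$, $Y\in\cY$. Then
\begin{equation}\label{V}
X^THX=I\qquad (H\in V,\ X\in\cY^\circ).
\end{equation}
Finitely many kernels have zero intersection, and the mean of the corresponding matrices $Y^TY$ is positive definite. Hence there are bases in which $I\in V$. We call them {\em adapted}. In an adapted basis every $X\in\cY^\circ$ is an isometry. So a saturated pair is determined by its ranges, and {\em $\cM$ consists of all operators that map each range isometrically onto a range}.

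\sect{3. Irreducible c.s.r. semigroups lie on a Euclidean sphere}

\begin{theorem}\label{t1}
An irreducible semigroup $\cS$ is c.s.r. if and only if there is a basis in which
\begin{equation}\label{sph}
\tr A^TA\ =\ d\qquad \mbox{for all } A\in\cS .
\end{equation}
If $\cS$ is c.s.r. of rank $r$, this basis can be chosen so that, in addition,

{\rm (a)} all nonsingular elements of $\cS$ are orthogonal;

{\rm (b)} $|Ax|=|x|$ for all $A\in\cS$, whenever $x$ is in the range of an element of $\cS$ of rank $r$;

{\rm (c)} $\|A\|\le\sqrt{d-r+1}$ for all $A\in\cS$.

\noindent For all $1\le r\le d$ there is an irreducible c.s.r. semigroup of rank $r$ for which no basis gives a smaller constant in {\rm (c)}.
\end{theorem}

{\tt Proof.} Applying (\ref{sph}) to the powers of $A$ gives $\rho(A)=1$. Conversely, let $\cS\subset\cM(\cX,\cY)$ as in Proposition~\ref{p1}. Choose $X_1,\dots,X_m\in\cX$ whose ranges span $\re^d$. The matrix $M=\sum X_iX_i^T$ is positive definite, and $\tr HM=mr$ on $V$ by~(\ref{V}). Hence the positive semidefinite elements of $V$ form a compact set. The determinant attains its maximum on this set at a positive definite matrix. Choose the basis in which that matrix is $I$. For $H\in V$, the function $\det(I+t(H-I))$ has a local maximum at $t=0$. Therefore
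$$
\tr H=d\qquad\mbox{for all } H\in V.
$$
If $A\in\cS$, then $\cY A\subset\cY$, so the map $H\mapsto A^THA$ takes $V$ into itself. In particular $A^TA\in V$, which proves~(\ref{sph}).

Let $\sigma_1\ge\dots\ge\sigma_d$ be the singular values of $A$. If $A$ is nonsingular, the affine map $H\mapsto A^THA$ of $V$ is injective, hence bijective. So $(A^{-1})^TA^{-1}\in V$ and $\sum(\sigma_i^2+\sigma_i^{-2})=2d$. All $\sigma_i$ are then equal to one, which is~(a).

An element of rank $r$ has the same range as some $X\in\cX$. Both $X$ and $AX$ are isometries, which gives~(b). Consequently $\sigma_r\ge1$, and (\ref{sph}) yields $\sigma_1^2\le d-(r-1)$. This is~(c).

For the last assertion put $n=d-r+1$. The matrices $\eps\oplus I_{r-1}$, where $\eps\in\{\pm1\}^n$ is a column, and $e_j^T\oplus I_{r-1}$, $j\le n$, form an orthogonal pair. The semigroup of its saturation contains, for all $j$ and $\eps$, an operator taking $e_j$ to $\sum_{i\le n}\eps_ie_i$. In any Euclidean norm, the mean of $|\sum\eps_ie_i|^2$ over $\eps$ equals $\sum|e_i|^2\ge n\min_{j\le n}|e_j|^2$. So one of these operators has norm at least $\sqrt n$.
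\eop

\begin{remark}
{\em For $d\ge2$, no Schatten $p$-norm with $p\ne2$ can replace the Frobenius norm. Take the last example with $r=1$. It contains all signed permutation matrices. If in some basis they have the same $p$-norm as $I$, they are orthogonal there, by the inequality of the means. The inner product is then the standard one up to a factor. But now $I$ has $p$-norm $d^{1/p}$, while $\eps e_1^T$ has $p$-norm $\sqrt d$.}
\end{remark}

\sect{4. Arbitrary dimension vs twice the corank}

The {\em suspension} of order $s\ge0$ of a saturated pair is the pair in $\re^{d+s}$ formed by the matrices
$$
(X\oplus I_s)\,U\quad\mbox{and}\quad U\,(Y\oplus I_s),\qquad X\in\cX,\ Y\in\cY,\ U\in O(r+s).
$$
It has the same corank, and each range $L$ is replaced by $L\oplus\re^s$. A saturated pair is {\em reduced} if its ranges have zero intersection.

\begin{theorem}\label{t2}
Let $k\ge1$. Up to equivalence, the saturated pairs of corank $k$ are exactly the suspensions of the reduced pairs of corank $k$, and the reduced pair is determined by its suspension. A reduced pair of corank $k$ has dimension $d\le2k$. This bound is attained for every $k$.
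\end{theorem}

\begin{lemma}\label{l1}
Consider an orthogonal pair in an adapted basis, and let $D$ be the intersection of its ranges. For every $Y\in\cY$, the radical of the form $\beta(u,v)=(Yu,Yv)-(u,v)$ is $D$.
\end{lemma}

{\tt Proof.} The form $\beta$ vanishes on each range $L$. Since the ranges span $\re^d$, the radical $R$ contains $D$. Next, $\beta$ vanishes on $L+R$, so $Y$ is injective on $L+R$. Thus $\dim(L+R)\le r$, that is, $R\subset L$.
\eop

{\tt Proof of Theorem~\ref{t2}.} Take a saturated pair in an adapted basis and put $s=\dim D$. We have $s<r$, because $k\ge1$ and the ranges span $\re^d$. Write $\re^d=D^\perp\oplus D$. Every $X$ is an isometry whose range contains $D$, so $X=(X'\oplus I_s)U$ with $U\in O(r)$. By Lemma~\ref{l1}, every $Y$ is isometric on $D$ and $YD\perp YD^\perp$, so $Y=U(Y'\oplus I_s)$. The matrices $X'$ and $Y'$ so obtained form an orthogonal pair in $D^\perp$. It is saturated since the original pair is, and it is reduced. It is unique up to equivalence, since $D$ and $D^\perp=\{u\mid Yu\perp YD \mbox{ for all } Y\}$ do not depend on the basis.

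Conversely, let $(\cX_1,\cY_1)$ be the suspension of a saturated pair $(\cX,\cY)$ given in an adapted basis. The basis of $\re^{d+s}$ is adapted to the pair $(\cY_1^\circ,\cY_1)$. By Lemma~\ref{l1}, each element of $\cY_1^\circ$ is an isometry whose range contains $\re^s$. It therefore equals $(X\oplus I_s)U$ with $X\in\cY^\circ=\cX$. Thus $\cY_1^\circ=\cX_1$, and transposition gives $\cX_1^\circ=\cY_1$.

For a reduced pair, the form $\beta$ is nondegenerate and vanishes on a subspace of dimension $r$. Hence $2r\le d$, which means $d\le2k$. Finally, let $\cY_0$ consist of the two coordinate projections $\re^k\oplus\re^k\to\re^k$. The ranges of the saturated pair $\fG_k=(\cY_0^\circ,\cY_0^{\circ\circ})$ are the graphs of all orthogonal maps. This pair is reduced and has $d=2k$.
\eop

Suspension commutes with transposition, so the transpose of a reduced pair is reduced.

\sect{5. A classification in corank two and in dimension four}

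\subsect{5.1. The list of maximal semigroups}

We specify each pair by its ranges in a Euclidean space. The semigroup consists of the operators that map every listed subspace isometrically onto a listed subspace.
\medskip

\noindent\textbf{1.} $\fQ_n$: the lines in $\re^n$ through the points of $\{\pm1\}^n$.
\smallskip

\noindent\textbf{2.} $\fP$: the six lines $\langle e_i\pm e_4\rangle$, $i=1,2,3$, in $\re^4$.
\smallskip

\noindent\textbf{3.} $\fG_2$: the graphs in $\re^2\oplus\re^2$ of all $U\in O(2)$.
\smallskip

\noindent\textbf{4.} $\fF_\theta$, $0<\theta<\pi/2$: the three planes
$$
\langle e_1,e_3\rangle,\qquad \langle e_1,e_2\rangle,\qquad \langle e_1\cos\theta+e_2\sin\theta,\ e_4\rangle
$$
in $\re^4$. The pair $\fF_{\pi/2}$ has these three planes and a fourth one, $\langle e_3,e_4\rangle$.

\begin{theorem}\label{t3}
Up to similarity and without repetitions, the maximal semigroups of corank $k\le2$ are $O(d)$ for $k=0$ and the semigroups given by the suspensions of the following pairs:
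\smallskip

$k=1$: \ $\fQ_2$;

$k=2$: \ $\fQ_3$, \ $\fQ_3^T$, \ $\fG_2$, \ $\fG_2^T$, \ $\fF_{\pi/2}$, \ and \ $\fF_\theta$, $\fF_\theta^T$ with $0<\theta<\pi/2$.
\smallskip

\noindent The only other maximal semigroups with $d\le4$ are given by $\fQ_4$, $\fQ_4^T$, $\fP$ and $\fP^T$.
\end{theorem}

The cases $k\le1$ and $d\le3$ are due to~\cite{PV}. For $d=4$ we get eleven individual semigroups and two one-parameter families. If $k=0$, the only range is $\re^d$, and $\cM=O(d)$. By Proposition~\ref{p1} and Theorem~\ref{t2}, it remains to find the reduced pairs with $r=1$, $2\le d\le4$, and with $r=2$, $d=4$.

\subsect{5.2. Rank one}

Here $\cX$ and $\cY$ are sets of vectors and covectors. A direct check shows that the operation $\circ$ interchanges $\{\pm1\}^d$ with $\{\pm e_i\}$. It also interchanges $\{\pm e_i\pm e_4\mid i\le3\}$ with $(\{\pm1\}^3\times\{0\})\cup\{\pm e_4\}$. So the listed pairs are saturated. In each dimension they differ in the number of ranges.

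Take any saturated pair of rank one. We may assume that $\cY$ contains the coordinate functionals, so that $\cX\subset\{\pm1\}^d$. A pair with exactly $d$ kernels is $\fQ_d$, and a pair with exactly $d$ ranges is $\fQ_d^T$. This settles $d\le3$, since then $\cX$ either has $d$ ranges or is all of $\{\pm1\}^d$.

Let $d=4$, with at least five ranges and at least five kernels. Pick $y\in\cY$ different from all $\pm e_i^T$. Changing signs and the order of coordinates, assume that its first $j$ coordinates are positive and the others vanish. Then $j\ge2$. The set $\cX_+=\{x\in\cX\mid yx=1\}$ has at least five points. Its projection to $\{\pm1\}^j$ is an antichain for the coordinatewise order, spans $\re^j$, and contains no opposite points.

This is impossible for $j=2$. For $j=4$, an antichain with a point outside the middle level has at most four points, while the middle level consists of three opposite pairs. So $j=3$. An antichain in $\{\pm1\}^3$ has at most three points, hence $\cX_+\subset\{f_i\pm e_4\}$ for a basis $f_1,f_2,f_3$ of $\re^3$. If all six points occur, the pair is $\fP$. If five occur, $\cX$ consists of the vertices of a three-dimensional parallelepiped and two opposite vectors outside its span. This is $\fP^T$.

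\subsect{5.3. Rank two in dimension four}

We first check that $\fF_\theta$ is saturated. Let $0<\theta\le\pi/2$, and write
$$
u=x_1e_1+y_1e_3+x_2(e_1\cos\theta+e_2\sin\theta)+y_2e_4 .
$$
Up to $O(2)$, exactly four linear maps $\re^4\to\co=\re^2$ are isometric on the three planes of item~4:
$$
Y_\eps u=x_1+i\eps_1y_1+e^{i\theta}(x_2+i\eps_2y_2),\qquad \eps_1,\eps_2=\pm1 .
$$
They satisfy
$$
|Y_\eps u|^2=|u|^2+2\sin\theta\,(\eps_1y_1x_2-\eps_2x_1y_2)+2\eps_1\eps_2\,y_1y_2\cos\theta .
$$
The four values coincide exactly when $y_1x_2=x_1y_2=y_1y_2\cos\theta=0$, and these equations define the union of the listed planes. So $\fF_\theta$ is saturated and has four kernels. It is clearly reduced.

Now take any reduced pair with $r=2$, $d=4$. Planes that pairwise meet in lines either share a line or lie in a three-dimensional space. Hence two of the ranges are complementary and, by transposition, so are two of the kernels. We may therefore assume that $\cY$ contains both projections of $\re^2\oplus\re^2$. The ranges are then the graphs of the elements of a set $\Omega\subset O(2)$. Two distinct graphs are complementary if the determinants agree, and meet in a line otherwise.
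\smallskip

\textbf{Case 1:} {\em three elements of $\Omega$ have the same determinant.} We may assume they are rotations. For $Y=(B\ \,C)\in\cY$, the matrix $B+CU$ is orthogonal for $U\in\Omega$, so
$$
BB^T+CC^T+CUB^T+BU^TC^T=I .
$$
This equation is affine in $U$. It thus holds on the affine hull of the three rotations, which consists of all multiples of rotations. It follows that $(C^Tv,UB^Tv)=0$ for all $v$ and all rotations $U$. So $\re^2=\ker B^T\cup\ker C^T$, and $B=0$ or $C=0$. The pair is $\fG_2$, and we see that $\fG_2$ has exactly two kernels.
\smallskip

\textbf{Case 2:} {\em no three determinants agree.} Then $2\le|\Omega|\le4$. If $|\Omega|=2$, the pair is $\fG_2^T$. Otherwise there are complementary ranges $L_1,L_2$ and a range $L_0$ meeting each of them in a line. In an adapted basis, choose unit vectors $a_j\in L_0\cap L_j$ forming an angle $\theta\in(0,\pi/2]$, and complete each $a_j$ to an orthonormal basis $a_j,b_j$ of $L_j$. The linear map taking $a_1,a_2,b_1,b_2$ to $e_1$, $e_1\cos\theta+e_2\sin\theta$, $e_3$, $e_4$ identifies $L_1,L_0,L_2$ isometrically with the three planes of item~4. So $\cY$ consists of some of the four classes $O(2)Y_\eps$.

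If all four classes occur, the pair is $\fF_\theta$. This is always so when $|\Omega|=3$, because $\cY=\cX^\circ$. If fewer occur, the transposed pair has two or three ranges, and we have just shown that it is $\fG_2^T$ or some $\fF_{\theta'}$.
\smallskip

The numbers of ranges of $\fG_2,\fG_2^T,\fF_\theta,\fF_\theta^T,\fF_{\pi/2}$ are $\infty,2,3,4,4$, and the last two pairs differ in the number of kernels. Finally, an equivalence is isometric on every range. Hence it preserves $\theta$, which is the angle between the two intersection lines in the middle plane. Theorem~\ref{t3} is proved.
\eop

\sect{6. Every compact algebraic monoid occurs}

By a {\em compact algebraic monoid} we mean a semigroup of real matrices that contains $I$ and is a compact real algebraic set. By Proposition~\ref{p1}, every maximal semigroup is such a monoid. Here is a converse.

\begin{theorem}\label{t4}
For every compact algebraic monoid $\cT$, there is a maximal semigroup whose matrices of non-minimal rank form a monoid topologically isomorphic to $\cT\times\{\pm1\}$.
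\end{theorem}

The factor $\{\pm1\}$ cannot be dropped, since every maximal semigroup contains $\pm I$.

\begin{cor}
A semigroup embeds in an irreducible c.s.r. semigroup if and only if it embeds in a compact algebraic monoid.
\end{cor}

The proof has three steps. We realize $\cT$ by linear self-maps of a cone. We multiply this cone tensorially by $O(r)$, which produces an orthogonal pair with an unwanted symmetry group $O(r)$. To remove that symmetry, we glue several such pairs along a graph, with twists.

\subsect{6.1. The key lemma}

In this section, a {\em cone} is the common zero set of a family of quadratic forms on a Euclidean space. A cone is {\em linked} if it contains a family of subspaces of dimension at least two such that they span the ambient space and any two are joined by a chain in the family whose consecutive members share a plane. A {\em morphism} $C\to C'$ is a linear map of the ambient spaces that takes $C$ into $C'$ and preserves the lengths of the vectors of $C$.

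\begin{lemma}\label{l2}
For any finite family of compact algebraic monoids $\cT_e$, there are linked cones $C_e\subset E_e$ and faithful continuous representations $\pi_e$ of $\cT_e$ in $E_e$ such that

{\rm (a)} there are no morphisms $C_e\to C_f$ for $e\ne f$;

{\rm (b)} the morphisms $C_e\to C_e$ are exactly the maps $\pm\pi_e(t)$, $t\in\cT_e$;

{\rm (c)} $C_e$ contains two orthonormal vectors $a_e,b_e$ fixed by all $\pi_e(t)$.
\end{lemma}

The lemma is proved in the Appendix. We also need three standard facts.
\smallskip

\noindent\textbf{(F1)} A linear space of decomposable tensors in $E'\otimes E''$ lies in $u\otimes E''$ or in $E'\otimes v$ for some $u$ or $v$.
\smallskip

\noindent\textbf{(F2)} Let $K_i$ be linearly independent skew-symmetric $r\times r$ matrices. If the sum $\sum_i(u_i,U^{-1}K_iUv_i)$ does not depend on $U\in O(r)$, then $u_i$ and $v_i$ are collinear for each $i$. Indeed, the action of $O(r)$ on skew-symmetric matrices is nontrivial and absolutely irreducible, so its matrix coefficients and the constant function are linearly independent.
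\smallskip

\noindent\textbf{(F3)} If $4$ divides $r$, every element of $SO(r)$ is a product of four {\em complex structures}, i.e., skew-symmetric orthogonal matrices. Indeed, the element is an orthogonal sum of elements of $SO(4)$. These have the form $x\mapsto pxq$ with unit quaternions $p,q$, and each unit quaternion is a product of two purely imaginary ones.

\subsect{6.2. The construction}

Let $\Gamma$ be the graph in which two vertices are joined by three internally disjoint paths of $12$ edges each, all directed from the first vertex to the second. Put $\cT_e=\cT$ for one edge and $\cT_e=\{1\}$ for the others, and apply Lemma~\ref{l2}. Let $n=\max\dim E_e$ and $r=2^n$.

The regular representation of the Clifford algebra gives anticommuting symmetric orthogonal $r\times r$ matrices $\gamma_1,\dots,\gamma_n$. The products $\gamma_i\gamma_j$, $i<j$, are skew-symmetric and linearly independent. The matrix $\gamma(z)=\sum z_i\gamma_i$ is orthogonal when $|z|=1$.

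Choose $g',g''\in SO(r)$ whose common commutant consists of scalars, for example ${\rm diag}(-1,-1,1,\dots,1)$ and a signed cyclic shift. Put $g_e=g'$ on one edge of the second path, $g_e=g''$ on one edge of the third path, and $g_e=I$ elsewhere. Our space is the orthogonal sum
$$
E\ =\ \bigoplus_{\rm vertices}\re^r\ \oplus\ \bigoplus_{{\rm edges}\ e}\ \{a_e,b_e\}^\perp\otimes\re^r ,
$$
where the complement is taken in $E_e$. Define isometric embeddings $\iota_e:E_e\otimes\re^r\to E$ as follows. On $\{a_e,b_e\}^\perp\otimes\re^r$ the map $\iota_e$ is the identity. It sends $a_e\otimes v$ to $v$ in the summand of the initial vertex of $e$, and $b_e\otimes v$ to $g_ev$ in the summand of the terminal vertex. Writing $z\otimes U$ for the map $v\mapsto z\otimes Uv$, put
$$
\cX=\{\iota_e(z\otimes U)\mid e \mbox{ is an edge},\ z\in C_e,\ |z|=1,\ U\in O(r)\}.
$$

A linear map $Y:E\to\re^r$ is {\em admissible} if, for every edge $e$,
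$$
Y\iota_e(z\otimes v)=U_e'\,\gamma(R_ez)\,U_e\,v ,
$$
where $U_e,U_e'\in O(r)$ and the linear map $R_e:E_e\to\re^n$ preserves lengths on $C_e$. It is {\em standard} if all $R_e$ are isometries. We use the same words for maps defined over a subgraph. Let $\cY_0$ be the set of admissible maps. Clearly $\cX\subset\cY_0^\circ$.

The restriction $Y_\nu\in O(r)$ of an admissible map to the summand of a vertex $\nu$ is its {\em value} at $\nu$. The values at the two ends of an edge have equal determinants, since $\det\gamma(z)$ is constant on the unit sphere. All complex structures are conjugate in $O(r)$. Hence a standard map over an edge $e$ from $\nu$ to $\nu'$ with prescribed values exists whenever $Y_\nu^{-1}Y_{\nu'}g_e$ is a complex structure. So the value at one end of an edge can be prescribed freely. By (F3), so can the values at both ends of a directed path of four edges, provided their determinants agree.

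Given any two edges, we can delete from each of the three paths four consecutive edges, other than the given ones, along with their three inner vertices. Two trees remain, and we call their union a {\em cut} of $\Gamma$. We obtain the following extension property.
\smallskip

\noindent\textbf{(E)} Let an admissible map be given over a subtree of one or of each tree of a cut, with all its values of the same determinant. Then it extends to an element of $\cY_0$ that is standard over the other edges.

\subsect{6.3. The pair is saturated}

We prove that $\cY_0^\circ=\cX$. Index the summands of $E$ by the vertices and edges $\alpha$ of $\Gamma$. An edge together with its two ends is a {\em closed edge}.
\smallskip

{\em Step 1. Let $\nu$ be an end of $e$, and let $u\ne0$ lie in the summand of $e$ or of its other end. As $Y$ runs over the standard maps over $e$ with a fixed value at $\nu$, the vectors $Yu$ span a subspace of dimension at least $r-1$.}

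Choose an orthonormal basis $z_1,z_2,\dots$ of $E_e$, where $z_1\in\{a_e,b_e\}$ corresponds to $\nu$. Then $u=\iota_e(\sum_{i\ge2}z_i\otimes v_i)$. Let $Z=Y\iota_e(z_1\otimes I)$, which is fixed. The vectors $Yu$ include $Z\sum_{i\ge2}U^{-1}\gamma_1\gamma_iUv_i$ for all $U\in O(r)$. If $Zw$ is orthogonal to all of them, then by (F2) the vector $w$ is collinear with every $v_i$. So such $w$ lie on one line.
\smallskip

A standard map stays standard if we change its sign on one summand of $E$. Together with Step~1 and (E), this shows that the kernels of the maps in $\cY_0$ have zero intersection. The cones span their ambient spaces, so $(\cX,\cY_0)$ is an orthogonal pair.
\smallskip

{\em Step 2. The range of any $X\in\cY_0^\circ$ lies in the range of some $\iota_e$.}

Let $u=\sum u_\alpha$ be in the range of $X$. Then $|Yu|$ does not depend on $Y\in\cY_0$. Sign changes give $(Yu_\alpha,Yu_\beta)=0$ for all standard $Y$ and $\alpha\ne\beta$. Suppose that $u_\alpha,u_\beta\ne0$ and that no closed edge contains both $\alpha$ and $\beta$. Take a cut containing closed edges $e\ni\alpha$ and $f\ni\beta$.

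If $e$ and $f$ lie in different trees, fix the value $I$ at an end of $e$ other than $\alpha$ and at an end of $f$ other than $\beta$. If they lie in the same tree, replace them by the first and last edges of the shortest path in that tree containing $\alpha$ and $\beta$. Then fix a standard map over the part of the path between $e$ and $f$, which may be a single vertex.

In both cases, by (E), the standard maps over $e$ and over $f$ with the fixed values can be chosen independently. Step~1 then gives two mutually orthogonal subspaces of $\re^r$ of dimension at least $r-1$, which is impossible.

Since $\Gamma$ has no triangles or multiple edges, all nonzero components of $u$ belong to one closed edge. So the range of $X$ is covered by the ranges of the finitely many maps $\iota_e$, and hence lies in one of them.
\smallskip

{\em Step 3. If $X=\iota_eX'\in\cY_0^\circ$, then $X\in\cX$.}

For a unit vector $v$, write $X'v=\sum z_i\otimes v_i$ with an orthonormal basis $z_i$ of $E_e$. By (E), for all $U\in O(r)$,
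$$
1=\Bigl|\sum_i\gamma_iUv_i\Bigr|^2=\sum_i|v_i|^2+2\sum_{i<j}(v_i,\,U^{-1}\gamma_i\gamma_jUv_j).
$$
By (F2) the vectors $v_i$ are pairwise collinear, and then the last sum vanishes. Thus $X'$ is an isometry whose range consists of decomposable tensors. Since $r>n$, (F1) gives $X'=z\otimes U$ with $|z|=1$ and $U\in O(r)$.

Let $Q$ be the symmetric matrix of a quadratic form vanishing on $C_e$. For small $\delta>0$, the map $(I+\delta Q)^{1/2}$ preserves lengths on $C_e$. Using it as $R_e$ and applying (E), we get $1+\delta(Qz,z)=1$. Hence $z\in C_e$.

\subsect{6.4. Proof of Theorem~\ref{t4}}

The pair $(\cX,\cX^\circ)$ is saturated, so $\cM=\{A\mid A\cX\subset\cX\}$ is a maximal semigroup of rank $r$. Consider two kinds of subspaces of ${\rm Hom}(\re^r,E)$:
$$
\{\iota_f(z\otimes U)\mid z\in E_f\}\qquad\mbox{and}\qquad{\rm Hom}(\re^r,L),
$$
where $f$ is an edge, $U\in O(r)$, and $L$ is a range of the pair. Distinct ranges meet only in zero, and distinct edges share at most one vertex. Hence any two distinct subspaces of these kinds meet in dimension at most one.

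Let $A\in\cM$. Fix an edge $e$ and consider the linear map $\varphi(z)=A\iota_e(z\otimes I)$. It takes unit vectors of $C_e$ into $\cX$. So it is injective on each subspace $N\subset C_e$, and $\varphi(N)$ consists of decomposable tensors over a single edge. By (F1), $\varphi(N)$ lies in a subspace of one of the two kinds. Since $C_e$ is linked, the whole of $\varphi(E_e)$ lies in one such subspace.

If it is of the first kind, then $A\iota_e=\iota_f(B\otimes U)$ for a morphism $B:C_e\to C_f$. By Lemma~\ref{l2},
$$
A\iota_e=\iota_e(\pi_e(t_e)\otimes U_e),\qquad t_e\in\cT_e,\ U_e\in O(r).
$$
We say that $e$ is {\em preserved}. The summand of each end of $e$ is then mapped onto itself. If the subspace is of the second kind, we say that $e$ is {\em collapsed}. Then $A\iota_e$ has rank $r$, and the summands of the two ends have the same image.

Suppose that one edge is preserved and another is collapsed. They lie on a common cycle of $\Gamma$. A maximal run of collapsed edges on this cycle has two distinct ends. Their summands have the same image, yet each is mapped onto itself. This is a contradiction.

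If all edges are collapsed, $A$ has rank $r$. Suppose that all are preserved, and let $A$ act as $U$ on the summand of the first vertex of $\Gamma$. Following the three paths, we find that it acts on the summand of the second vertex as
$$
U=g'U(g')^{-1}=g''U(g'')^{-1}.
$$
Hence $U=\pm I$, and all $U_e$ equal $U$. Thus $A=\pm A_t$ for some $t\in\cT$, where $A_t$ acts as $\pi_e(t)\otimes I$ over the edge carrying $\cT$ and as the identity over all other edges.

Conversely, $A_t$ is well defined by Lemma~\ref{l2}(c), and it belongs to $\cM$. It is the identity on all vertex summands, so its rank exceeds $r$. The map $(t,\pm1)\mapsto\pm A_t$ is a continuous injective homomorphism of a compact monoid, and this completes the proof.
\eop

\sect{7. Appendix}

{\tt Proof of Proposition~\ref{p1}.} (a) By~\cite[Lemma~1]{PV}, a closed irreducible c.s.r. semigroup $\cS$ of rank $r$ contains a projector $P$ onto an $r$-dimensional subspace $L$ such that, for a suitable inner product, all operators $PA|_L$, $A\in\cS$, are orthogonal. Write $P=X_0Y_0$, where $X_0$ is an isometry of $\re^r$ onto $L$. Then $Y_0AX_0\in O(r)$ for all $A\in\cS$. By irreducibility, $(\cS X_0,Y_0\cS)$ is an orthogonal pair. The set $\cX=(Y_0\cS)^\circ$ satisfies $\cS\cX\subset\cX$, so $\cS\subset\cM(\cX,\cX^\circ)$.

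(b) The set $\cM$ is algebraic by definition. Choose finitely many $X_i$ and $Y_j$ that still form an orthogonal pair. Then $\max_{i,j}\|Y_jAX_i\|$ is a norm on matrices, and it equals one on $\cM$. So $\cM$ is compact and c.s.r. It contains all products $XUY$ with $U\in O(r)$. If $v\ne0$, then $Yv\ne0$ for some $Y$, and the vectors $XUYv$ span $\re^d$. Hence $\cM$ is irreducible.

Every $A\in\cM$ has rank at least $r$. If the rank is $r$, then $A=AX(YAX)^{-1}\cdot YA$ is a product of an element of $\cX$ and an element of $\cY$.

Let $A$ belong to a c.s.r. semigroup containing $\cM$, and put $B=YAX$. Then $\rho(BU)=\rho(AXUY)=1$ for all $U\in O(r)$. Therefore $\rho(\Sigma U)=1$ for all $U\in O(r)$, where $\Sigma$ is the diagonal matrix of singular values of $B$. Taking $U=I$ shows that the largest singular value is one. Taking a cyclic permutation shows that their product is one. So $B\in O(r)$, and $A\in\cM$.

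(c) Equivalent pairs clearly give similar semigroups. Suppose $\cM(\cX,\cY)=\cM(\cX',\cY')=\cM$. By (b), the two pairs have the same ranges, so $XG\in\cX'$ for some $X\in\cX$ and an invertible $G$. Also by (b), $\cX=\cM X$ and $\cX'=\cM XG=\cX G$. Comparing the elements with the same range as $X$ gives $O(r)G=GO(r)$. Hence $G$ is a scalar multiple of an orthogonal matrix. So $\cX'=c\,\cX$ and $\cY'=c^{-1}\cY$ for some $c>0$.
\eop

For the key lemma we need a convenient model of a monoid.

\begin{lemma}\label{l3}
A compact algebraic monoid $\cT$ can be embedded as a spanning submonoid in a finite-dimensional real algebra $W$, equipped with a Euclidean norm and a linear functional $\ell$, so that $|t|=\ell(t)=1$ for $t\in\cT$ and $\re\cT$ is the common zero set of quadratic forms.
\end{lemma}

{\tt Proof.} Call a space of polynomial functions on $\cT$ {\em spherical} if it is spanned by finitely many functions $h_i$ with $\sum h_i^2=1$. By Schm\"udgen's theorem~\cite{S}, a polynomial that is strictly positive on a compact real algebraic set coincides on that set with a sum of squares of polynomials. Applied to $c-1-\tr t^Tt$ with large $c$, it gives a spherical space containing $1$ and the matrix entries.

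A translate of a spherical space under $t\mapsto atb$, $a,b\in\cT$, is spherical. So is a finite sum of spherical spaces. Translation does not raise degrees, so the sum of all translates is a finite sum. We obtain a translation invariant spherical space $\cF$ containing $1$ and the matrix entries.

The evaluations $\delta_t$ span $\cF^*$. By invariance, the rule $\delta_s\delta_t=\delta_{st}$ makes $\cF^*$ an algebra. Put $|w|^2=\sum w(h_i)^2$ and $\ell(w)=w(1)$. The map $t\mapsto\delta_t$ is polynomial and has a linear left inverse, so its image is an algebraic set. Homogenize the equations of this set by means of $\ell$, and add the equation $|w|^2=\ell(w)^2$. We see that the multiples of the points $\delta_t$ are the common zeros of homogeneous polynomials, which can be taken of one degree~$h$.

Let $W$ be the span of the tensors $\delta_t^{\otimes h}$, with the tensor norm and the functional $\ell^{\otimes h}$, and identify $t$ with $\delta_t^{\otimes h}$. Among symmetric tensors, those of the form $c\,w^{\otimes h}$ are defined by the vanishing of $2\times2$ minors. If such a tensor lies in $W$ and $c\ne0$, then every form of degree $h$ vanishing at all $\delta_t$ vanishes at $w$. So $w$ is a multiple of some $\delta_t$.
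\eop

{\tt Proof of Lemma~\ref{l2}.} {\em Construction.} We omit the index $e$ and take $\cT\subset W$ as in Lemma~\ref{l3}. Choose $s_1,\dots,s_m\in\cT$ spanning $W$, with $s_1=s_2=1$. In the space $F=W^{m+2}$, with coordinates $y_0,\dots,y_{m+1}$, put $W_0=\{(w,w,0,\dots,0)\}$. Let $W_1,\dots,W_l$, $l=m+4$, be the $m+2$ coordinate copies of $W$, the diagonal $\{(w,\dots,w)\}$, and the graph $\{(w,ws_1,\dots,ws_m,0)\}$. These subspaces pairwise meet in zero and are invariant under left multiplication.

Let $G=\re^p$, where $p\ge3l+\dim F+12$ is the same for all $e$. Put $q(x)=\sum x_i^2/\mu_i$, where exactly three of the numbers $\mu_i$ are positive. We take the $\mu_i$ of all indices $e$ together to be algebraically independent.

After rescaling the coordinates, the maximal subspaces on which $q$ vanishes are the graphs of the isometries $\re^3\to\re^{p-3}$. So they correspond to orthonormal $3$-frames. They span $G$. Any two are joined by a chain with consecutive members sharing a plane: pass through a frame orthogonal to both, replacing one vector at a time.

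Choose such subspaces $N_0,\dots,N_l$ with mutually orthogonal frames, so that their sum is direct. Choose $N_1$ first, with no zero entries in its frame. Then a diagonal sign matrix $\sigma$ preserves $N_1$ only if $\sigma=\pm I$. Choose the other $N_j$ different from the finitely many subspaces $\sigma N_1$. Let $\xi$ be a linear functional on $G$ that vanishes on $N_1,\dots,N_l$ but not on $N_0$.

Define the cone $C\subset G\oplus F$ by the conditions
$$
q(x)=0,\qquad y_0,\dots,y_{m+1}\in\re\cT,\qquad x\otimes y\in\bigoplus_{j=0}^lN_j\otimes W_j,
$$
\begin{equation}\label{sign}
\ell(y_0)\,\bigl(\ell(y_1)-\ell(y_2)-\xi(x)\bigr)=0 .
\end{equation}
All of them are given by quadratic forms. For $x,y\ne0$, the third one says that $(x,y)\in N_j\times W_j$ for some $j$.

For $t\in\cT$, let $y^j(t)$ be the element of $W_j$ with parameter $w=t$. The cone $C$ contains all maximal null subspaces of $q$ and all subspaces $N_j\oplus\langle y^j(t)\rangle$ with $j\ge1$. Hence it is linked. The maps $\pi(t)(x,y)=(x,ty_0,\dots,ty_{m+1})$ are morphisms and form a faithful representation. Any two orthonormal vectors of $N_1$ satisfy~(c).
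\smallskip

{\em Proof of} (a). Let $B:C_e\to C_f$ be a morphism. We use the fact that a quadratic form vanishing on the zero set of the nondegenerate indefinite form $q_e$ is a multiple of $q_e$. Thus
$$
|Bx|^2=|x|^2+c\,q_e(x),\qquad x\in G.
$$
The $\mu_i$ are distinct, so $B|_G$ has rank at least $p-1$.

The cone $C_f$ lies in the union of $G$ and the subspace $(\bigoplus N_j)\oplus F$ of index $f$, whose dimension is less than $p-1$. The zero set of $q_e$ is not covered by two hyperplanes, since $q_e$ is not a product of linear forms. Hence $BG\subset G$, and $q_f(Bx)=c'q_e(x)$. Here $c'\ne0$, because $\dim BG>3$. So $B|_G$ is invertible.

The form $|x|^2-\mu\,q(x)$ is degenerate exactly when $\mu$ is one of the $\mu_i$. Therefore the map $\mu\mapsto c'\mu-c$ takes the numbers $\mu_i$ of index $f$ onto those of index $e$. Affine maps preserve ratios of differences, so algebraic independence forces $e=f$, $c'=1$ and $c=0$.
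\smallskip

{\em Proof of} (b). We now know that $B|_G$ is orthogonal and preserves $q$. So it is a diagonal sign matrix $\sigma$. Let $j\ge1$, $y=y^j(t)$ and $B(0,y)=(x',y')$. The map $B$ is isometric on $N_j\oplus\langle y\rangle$. Since $q$ has no four-dimensional null subspace, $y'\ne0$.

The set $(x'+\sigma N_j)\times\{y'\}$ lies in $C$. Hence $y'\in W_i$ and $x'+\sigma N_j\subset N_i$ for some $i$. Thus $\sigma N_j=N_i$ and $x'\in N_i$. As $B(0,y)\perp\sigma N_j$, we get $x'=0$. For $j=1$, the choice of the subspaces gives $\sigma=\pm I$. Replacing $B$ by $-B$ if necessary, assume $\sigma=I$. Then $i=j$, so $BW_j\subset W_j$ for all $j\ge1$.

Invariance of the coordinate copies of $W$ and of the diagonal gives
$$
B(x,y)=(x,by_0,\dots,by_{m+1})
$$
for a linear map $b$ of $W$. Invariance of the graph gives $b(s_i)=b(1)s_i$. Hence $b$ is left multiplication by $b(1)$. This is a unit vector of $\re\cT$, so $b(1)=\eps t$ with $t\in\cT$ and $\eps=\pm1$.

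Finally, take $x\in N_0$ with $\xi(x)=1$. The point $(x,1,1,0,\dots,0)$ belongs to $C$. For its image, equation~(\ref{sign}) reads $\eps(\eps-1)=0$. Thus $\eps=1$ and $B=\pi(t)$.
\eop

\end{document}
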